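# Stable dark vortices in self-focusing photonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a self-focusing square photonic crystal with a gap above its first band carries a dark vortex of unit charge on top of the staggered nonlinear Bloch wave, at every propagation constant slightly below the band top. If the gap is wider than the band, the vortex is linearly stable in the whole plane. At the band edge its envelope tends to the Ginzburg–Landau vortex. We make no single-band or tight-binding approximation. The proofs rest on an exact sign-changed free energy that is nonnegative cell by cell.

---

A supersolid joins crystalline order to the phase rigidity of a superfluid, whose hallmark is the quantized vortex. Ferrando, García-March and Zacarés [1] proposed that light in a self-focusing photonic crystal has both properties. After projection on one band, a continuum limit and a change of sign of the free energy, the staggered nonlinear Bloch wave becomes a ground state. They inferred its stability and found vortices on it numerically. This reasoning does not carry over to the full model. The discarded bands have energy of the opposite sign, and interband resonances can destabilize staggered waves [2]. Rigorous results cover the Bloch waves themselves [3], vortices that decay at infinity [4], one-dimensional dark solitons [5], and rotating waves of weakly coupled lattices [6]. Dark vortices in continuous lattices have been studied numerically [7,8], and the site-centered discrete vortex is numerically unstable except at weak coupling [9]. We know of no published proof that the vortices of [1] exist or are stable. In this Letter we prove both for the full equation, near the band edge where the envelope picture of [1] is meant to apply.

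We consider $i\partial_z\phi=H\phi-g|\phi|^2\phi$ on $\mathbb R^2$, with $H=-\Delta+V$. The functions $V$ and $g$ are real, bounded, $\mathbb Z^2$-periodic and invariant under the symmetries of the cell $Q=(-\frac12,\frac12)^2$, with $0\le g\le1$ and $g\not\equiv0$. Stationary solutions $\phi=e^{-i\mu z}u$ satisfy
$$(H-\mu)u=g|u|^2u.\tag{1}$$
Let $\nu_1<\nu_2$ be the two lowest Neumann eigenvalues of $H$ on $Q$, and let $\lambda$ be the lowest Dirichlet eigenvalue. Put
$$W=\lambda-\nu_1,\qquad G=\nu_2-\lambda,\qquad \delta=\lambda-\mu .$$
We assume $G>0$. Dirichlet–Neumann bracketing confines the spectrum of $H$ to $[\lambda-W,\lambda]\cup[\lambda+G,\infty)$, and reflecting the eigenfunctions shows that the endpoints are attained. Thus $W$ and $G$ are the widths of the first band and the first gap.

The stronger condition $G>W$ can be met by circular low-index inclusions, as used in [1]. For touching discs centered at the corners of $Q$, the Neumann and Dirichlet forms increase to a common limit as the contrast grows. Hence $W\to0$ while $G$ has a positive limit. The inequality persists for slightly smaller discs.

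Let $\psi_D>0$ be the normalized Dirichlet ground state, and let $\psi>0$ be the Neumann ground state, scaled so that $\int_Q\psi\psi_D=1$. We write $c(v)=\int_Q\psi v$, $Q_j=j+Q$ and $\epsilon_j=(-1)^{j_1+j_2}$. The envelope of a field $u$ is $c_j=\epsilon_jc(u(\cdot+j))$, and its phase is $\theta_j=\arg c_j$. Our result is that there is $\delta_0>0$ for which the following statements hold when $0<\delta<\delta_0$.

**(i)** There is an exact free energy $E=\sum_je_j$ with $e_j\ge0$, defined by (4) below. Each of its bounded minimizers under local changes yields a solution of (1). It vanishes only on the waves $e^{i\theta}u_*$, where $u_*$ is a real staggered solution of (1), positive in $Q$.

**(ii)** If $G>W$, the solution given by any bounded minimizer is linearly stable. Every linearized perturbation obeys $\|v(z)\|_{H^1(\mathbb R^2)}\le C(1+|z|)\|v(0)\|_{H^1(\mathbb R^2)}$, so the spectrum of the linearization is purely imaginary.

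**(iii)** There is a bounded minimizer which is a vortex. For some $\sigma,\kappa>0$, the corresponding solution satisfies
$$\sup_{Q_j}|u-e^{i\theta_j}u_*|=O(|j|^{-\sigma}),\qquad \sum_{|j|\le\rho}e_j=(2\pi\kappa+o(1))\log\rho .$$
The phases of adjacent cells differ by $O(|j|^{-\sigma})$, and they wind once around every large square.

**(iv)** Put $\eta^2=\delta/\int_Qg\psi_D^4$, and let $\Phi_\delta=c_j/\eta$ on $\sqrt\delta\,Q_j$ be the rescaled envelope of this vortex. After lattice translations, every sequence $\delta\to0$ has a subsequence along which $\Phi_\delta$ converges in $L^4_{\rm loc}$. Up to translation and phase, the limit is the radial vortex of degree $\pm1$ of $-\alpha\Delta\Phi=(1-|\Phi|^2)\Phi$, where $\alpha>0$ depends only on $V$.

Our construction combines the saddle-point reduction [10] with the use of boundary fluxes as multipliers, an idea from hybrid finite elements [11]. The stability proof uses the classical separation of Krein signatures. The comparison arguments for the vortex adapt those of Ginzburg–Landau theory [12–14].

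We begin by modifying the nonlinearity at high intensity. The modification will be removed by (8). Let $h$ be smooth, concave and nondecreasing, with $h(I)=I$ for $I\le G/12$ and $h(I)=h_\infty$ for $I\ge G/6$. Then $h+2Ih'\le3h\le G/2$. We replace $|u|^2u$ in (1) by $h(|u|^2)u$. With $N(I)=\int_0^Ih$, the free energy of one cell is
$$f(v)=\int_Q|\nabla v|^2+(V-\mu)|v|^2-gN(|v|^2).$$
It is smooth on the real Hilbert space $H^1(Q;\mathbb C)$, and half its Hessian is the uniformly bounded form
$$L_v(w)=\int_Q|\nabla w|^2+\big(V-\mu-gh(|v|^2)\big)|w|^2-2gh'(|v|^2)(\operatorname{Re}\bar vw)^2 .$$
The definition of $\nu_2$ gives
$$L_v(w)\ge\gamma\|w\|_{H^1}^2\qquad\text{if }c(w)=0,\tag{2}$$
with $\gamma>0$ independent of $v$ and of $\delta\le1$. The same bound holds for the form of $H-\mu-b$ whenever $0\le b\le G/2$. Hence all the maxima below have unique maximizers, which depend smoothly and Lipschitz continuously on the data.

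The exact counterpart of the Landau potential of [1] is
$$\mathcal U(c)=\max\{-f(v):v\in H^1_0(Q),\ c(v)=c\},\tag{3}$$
with maximizer $v_c$. It depends only on $|c|$. We take $\delta<h_\infty\int_Q g\psi_D^2$, so that $\mathcal U(c)\ge-f(c\psi_D)$ grows quadratically. Also $\mathcal U''(0)<0$, because $H-\mu\ge\delta$ on $H^1_0(Q)$.

Let $c>0$ be a critical point of $\mathcal U$. Then $v_c$ is a real Dirichlet zero mode of $H-\mu-gh(v_c^2)$. By (2) it is the ground state, so $v_c>0$. Using $v_c/c$ as a trial variation gives
$$\mathcal U''(c)\ge4c^{-2}\int_Qgh'(v_c^2)v_c^4>0 .$$
Indeed, if the integral vanished, then $gh(v_c^2)=gh_\infty$, whereas $H-\mu-gh_\infty$ has a negative Dirichlet eigenvalue. So every positive critical point is a strict minimum. There is therefore exactly one, $c_*$, and $\mathcal U(c)-\mathcal U(c_*)$ is comparable to $(|c|-c_*)^2$.

By uniqueness, $v_{c_*}$ has the symmetries of the square. Its odd reflections define the staggered solution $u_*$. The normal derivative $p_*=\partial_nu_*\in L^2(\partial Q)$ is not zero. Otherwise the even reflections would give a nonnegative solution with zeros, against Harnack's inequality.

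We now let the cells exchange flux. For $s=(p,c)$ in $Y=H^{-1/2}(\partial Q)\times\mathbb C$, with $\langle p,v\rangle=\int_{\partial Q}p\bar v$, define
$$e(s)=\max_{v\in H^1(Q),\ c(v)=c}\big\{2\operatorname{Re}\langle p,v\rangle-f(v)\big\}-\mathcal U(c_*),\tag{4}$$
and call the maximizer $v(s)$. The function $e$ is smooth, convex in $p$, and invariant under phase rotations. Its first derivative and half its Hessian are
$$\begin{aligned}e'(s)\xi&=2\operatorname{Re}\langle\xi_p,v(s)\rangle-f'(v(s))[\xi_c\psi_D],\\ q_s(\xi)&=\max_{c(w)=\xi_c}\{2\operatorname{Re}\langle\xi_p,w\rangle-L_{v(s)}(w)\}.\end{aligned}\tag{5}$$
The form $q_s$ is bounded uniformly in $s$.

Let $p(c)=\partial_nv_c$, which is Lipschitz in $c$. Inserting $v=v_c+w$ with $c(w)=0$ in (4) gives
$$e(s)\ge\mathcal U(c)-\mathcal U(c_*)+2\operatorname{Re}\langle p-p(c),w\rangle-C\|w\|_{H^1}^2 .$$
Every boundary trace has an extension with $c(w)=0$, since we may subtract a multiple of $\psi_D$. We optimize over $w$, and note that $e$ vanishes at $s_*=(p_*,c_*)$. This yields
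$$C^{-1}\|s-e^{i\arg c}s_*\|^2\le e(s)\le C\min_\theta\|s-e^{i\theta}s_*\|^2.\tag{6}$$

A *configuration* is a family $s_j=(p_j,c_j)\in Y$ whose fluxes match:
$$\sum_j\epsilon_j\langle p_j,w(\cdot+j)\rangle=0\quad\text{for all compactly supported }w\in H^1(\mathbb R^2).\tag{7}$$
This condition is linear and weakly closed. It is preserved when the fluxes are multiplied by a Lipschitz function on the plane. We put $e_j=e(s_j)$ and $E(\Lambda)=\sum_{j\in\Lambda}e_j$. A *minimizer* is a configuration whose energy cannot be lowered by adding any finitely supported configuration. It is *bounded* if $\sup_j\|s_j\|<\infty$. By (6), (7) and $p_*\ne0$, the energy vanishes only when $s_j=e^{i\theta}s_*$ with one common phase.

To a minimizer we associate the field $u(x+j)=\epsilon_jv(s_j)(x)$. Varying the flux on a single edge in (5) shows that the traces of $u$ agree across that edge. Varying $c_j$ shows that $u$ solves the modified equation in $Q_j$ with normal derivative $\epsilon_jp_j$. By (7), it solves that equation in the plane.

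To remove the modification, let $u$ be any such solution for which $n_j=\|u\|_{H^1(Q_j)}$ is bounded. Until the end of the proof of (ii), constants do not depend on $\delta$. Write $\epsilon_ju(\cdot+j)=c_j\psi_D+w_j$, so that $c(w_j)=0$. Let $b=gh(|u|^2)$, and let $\mathcal B_j$ be the form of $H-\mu-b$ on $Q_j$. Since $\psi_D$ vanishes on the boundary, it is $\mathcal B_j$-orthogonal to $u$. Therefore
$$\begin{aligned}\operatorname{Re}\int_{\partial Q_j}\bar u\,\partial_nu&=\mathcal B_j(u)=\mathcal B_j(w_j)-|c_j|^2\mathcal B_j(\psi_D)\\&\ge\gamma\|w_j\|_{H^1}^2+|c_j|^2\int b\psi_D^2-\delta|c_j|^2 .\end{aligned}$$
The two positive terms on the last line control $\min(n_j^2,n_j^4)$. This is clear unless $\|w_j\|_{H^1}$ is a small fraction of $|c_j|$. In that case Chebyshev's inequality gives $|u|\ge|c_j|/C$ on a set of measure at least $1/C$ on which $g,\psi_D\ge1/C$.

We multiply by $\chi_j=\exp(-\sqrt\delta|j-j_0|)$ and sum over $j$. The boundary terms of adjacent cells cancel, up to a factor $O(\sqrt\delta)$. On $\partial Q_j$ we have $u=\epsilon_jw_j$, and elliptic regularity bounds $\partial_nu$ there by the $n_k$ of the surrounding cells. Young's inequality then gives
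$$\sum_j\chi_j\big(\|w_j\|_{H^1}^2+\min(n_j^2,n_j^4)\big)\le C\delta\sum_j\chi_jn_j^2 .$$
For small $\delta$ we have $C\delta n^2\le\frac12\min(n^2,n^4)+C'\delta^2$. Moreover $\sum_j\chi_j\le C/\delta$, and $j_0$ is arbitrary. Hence
$$\sum_j\chi_j\big(\|w_j\|_{H^1}^2+n_j^4\big)\le C\delta,\qquad\|u\|_\infty\le C\delta^{1/4},\tag{8}$$
where the second bound follows by elliptic regularity. For small $\delta$, the field $u$ thus solves (1) itself. This proves (i).

We can now relate minimality to stability. Perturbations obey $\partial_zv=\mathcal Av$, where
$$\mathcal A=-i\mathcal L,\qquad\mathcal Lv=(H-\mu)v-2g|u|^2v-gu^2\bar v .$$
We regard $L^2(\mathbb R^2)$ as a real Hilbert space. The quadratic form $L$ of $\mathcal L$ is conserved, and it is the sum of the cell forms $L_u$. By (2), it is coercive on $\mathcal K=\{v\in H^1:c_j(v)=0\text{ for all }j\}$. Thus $H^1=\mathcal K\oplus\mathcal N$, where $\mathcal N$ is the $L$-orthogonal complement of $\mathcal K$.

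If $v\in\mathcal N$, then $\mathcal Lv$ is a multiple of $\psi$ in each cell, with square-summable coefficients. So $v\in H^2$, and its cell data $\xi_j=(\epsilon_j\partial_nv,c_j(v))$ form a configuration in $\ell^2(Y)$. The restriction of $\epsilon_jv$ to $Q_j$ is the maximizer in $q_{s_j}(\xi_j)$. The boundary terms cancel in the sum, so $\sum_jq_{s_j}(\xi_j)=-L(v)$. Cutting off $\xi$ at large distances and using minimality, we obtain
$$L\le0\quad\text{on }\mathcal N.\tag{9}$$

Assume now that $G>W$. By (8), $\mathcal A$ differs from the skew-adjoint operator $-i(H-\lambda)$ by $O(\sqrt\delta)$ in norm. The circle of radius $(G+W)/2$ about zero therefore lies in the resolvent set of its complexification. The associated Riesz projection $\Pi$ is real, commutes with the flow, and maps $L^2$ to $H^2$ with a uniform bound. It is within $O(\sqrt\delta)$ of the spectral projection of $H$ on the first band.

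With $J=-i$ we have $\mathcal A^*=-J^{-1}\mathcal AJ$. As the circle is symmetric about zero, this gives $\Pi^*=J^{-1}\Pi J$, and hence $\Pi^*\mathcal L=\mathcal L\Pi$. The spaces $X_1=\operatorname{ran}\Pi$ and $X_2=H^1\cap\ker\Pi$ are thus $L$-orthogonal. Comparison with the first-band projection gives
$$L(v)\le C\sqrt\delta\|v\|_{L^2}^2\ \text{ on }X_1,\qquad L(v)\ge C^{-1}\|v\|_{H^1}^2\ \text{ on }X_2 .$$
In particular $X_1\cap\mathcal K=\{0\}$ for small $\delta$. For $v\in\mathcal N$, (9) implies $L(\Pi v)=L(v)-L((1-\Pi)v)\le0$.

We claim that $\Pi\mathcal N$ is dense in $X_1$. Let $a\in X_1$ be orthogonal to it. By coercivity there is $w\in\mathcal K$ with $L(w,\cdot)=(a,\Pi\,\cdot)_{L^2}$ on $\mathcal K$. Both sides vanish on $\mathcal N$, so the identity holds on $H^1$. Testing it with $(1-\Pi)w$ gives $L((1-\Pi)w)=0$. Hence $w\in X_1\cap\mathcal K$, so $w=0$ and $a=0$.

It follows that $L\le0$ on all of $X_1$. For $v\in X_1$, the Cauchy–Schwarz inequality for $-L$ gives
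$$\|\partial_zv\|_{L^2}=\|\mathcal Lv\|_{L^2}=\sup_{\|w\|_{L^2}=1}L(v,\Pi w)\le C|L(v)|^{1/2}.$$
The right side is conserved, so the $X_1$ component grows at most linearly. Conservation of $L$ keeps the $X_2$ component bounded in $H^1$. This proves (ii).

We turn to topological defects. Here $\delta$ is fixed, and constants may depend on it. We first need the phase stiffness. Let $L_-$ be the form of $H-\mu-gu_*^2$ on $Q$, which is the restriction of $L_{u_*}$ to imaginary directions. Let $y_1$ maximize $2\langle x_1p_*,w\rangle-L_-(w)$ among real $w$ that are odd in $x_1$ and vanish on the horizontal sides. By (2) and $p_*\ne0$,
$$\kappa=L_-(y_1)=\langle x_1p_*,y_1\rangle>0 .$$
The function $y_1$ is even in $x_2$. By parity, its Euler–Lagrange equation holds for every test function vanishing on the horizontal sides. Hence
$$L_-(y_1,w)=\langle x_1p_*+\tau_1,w\rangle\qquad(w\in H^1(Q)),$$
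where $\tau_1$ is even in $x_2$ and depends only on the traces of $w$ on the horizontal sides. The constant family $p_j=\tau_1$ satisfies (7), because the two contributions of each horizontal edge cancel. Exchanging coordinates defines $y_2$ and $\tau_2$, and parity gives $L_-(y_1,y_2)=0$.

Let $y^{\rm r}\in H^{1/2}(\partial Q)$ equal $y_1$ on the right side and zero elsewhere. Let $y^{\rm l},y^{\rm t},y^{\rm b}$ be its images on the left, top and bottom sides. The traces of $y_1$ and $y_2$ are $y^{\rm r}-y^{\rm l}$ and $y^{\rm t}-y^{\rm b}$. For each side $X$ put $\zeta_j^X=\langle p_j,y^X\rangle/\kappa$, which equals $1$ at $s_*$. With $\hat n_1,\hat n_2$ the lattice vectors, (7) and (6) give
$$\zeta_j^{\rm r}=\zeta_{j+\hat n_1}^{\rm l},\qquad\zeta_j^{\rm t}=\zeta_{j+\hat n_2}^{\rm b},\qquad|\zeta_j^X-e^{i\theta_j}|\le C\sqrt{e_j}.\tag{10}$$
Call a cell *good* if $e_j<e_{\rm g}$. We choose $e_{\rm g}>0$ so small that good cells have $c_j\neq0$, and adjacent good cells have phases differing by less than $\pi/2$.

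In a good cell put $k_j=\big(\arg(\zeta^{\rm r}_j/\zeta^{\rm l}_j),\arg(\zeta^{\rm t}_j/\zeta^{\rm b}_j)\big)$ and $\xi=e^{-i\theta_j}s_j-s_*$. The form $q_{s_*}\ge0$ splits into real and imaginary parts, and $\operatorname{Im}\xi_c=0$. Using real combinations of $iy_1$ and $iy_2$ as trial functions in (5) gives $q_{s_*}(\xi)\ge\kappa^{-1}\sum_a\langle\operatorname{Im}\xi_p,y_a\rangle^2$. Consequently
$$e_j\ge\kappa|k_j|^2-Ce_j^{3/2}.\tag{11}$$

For upper bounds, take Lipschitz functions $Z$ and $\Xi=(\Xi_1,\Xi_2)$ on the plane. Define a configuration $t[Z,\Xi]$ by
$$p_j=Zp_*+\Xi_1\tau_1+\Xi_2\tau_2,\qquad c_j=c_*Z(j),$$
with the functions evaluated at $x+j$. Its $j$th entry differs from $Z(j)s_*$ by at most $C(\|\nabla Z\|_{L^\infty(Q_j)}+\|\Xi\|_{W^{1,\infty}(Q_j)})$. If $Z$ is smooth and $\Xi=\nabla Z$, then
$$t_j=Z(j)s_*+\sum_a\partial_aZ(j)\,(x_ap_*+\tau_a,0)+O\big(\|\nabla^2Z\|_{L^\infty(Q_j)}\big).\tag{12}$$
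For real $k$, the maximizer in $q_{s_*}\big(i\sum_ak_a(x_ap_*+\tau_a,0)\big)$ is $i\sum_ak_ay_a$, and the value is $\kappa|k|^2$. Where $|Z|=1$, we therefore have
$$e(t_j)=\kappa|\nabla Z(j)|^2+O\big(|\nabla Z|^3+|\nabla Z||\nabla^2Z|+|\nabla^2Z|^2\big),\tag{13}$$
with suprema over $Q_j$ in the error term.

These trial states allow us to refill a square. Let $B_r=\{|j|_\infty\le r\}$, with an arbitrary cell as origin, and let $m_r$ be the energy of the ring $|j|_\infty=r\ge1$. If the ring is good, its phases have a winding number $d$, and (10) gives $d^2\le Crm_r$. We claim that the configuration can then be changed within $B_r$ so that its energy there is at most
$$\begin{cases}Crm_r,&\text{if }d=0,\\ 2\pi\kappa|d|\log r+C_K,&\text{if }rm_r\le K\text{ and }r\ge r_K .\end{cases}\tag{14}$$

To see this, let $Z_0$ be a product of $|d|$ unit phase vortices with the sign of $d$, smoothed in unit discs. Place them in $|x|_\infty\le r/4$, at mutual distances at least $r/C_K$. For $d=0$, take $Z_0$ constant. Interpolate the single-valued lift of $\theta_j-\arg Z_0(j)$ linearly along the ring, and call the result $\Theta_0$. Its squared increments sum to at most $Cm_r$. After adjusting the constant phase of $Z_0$, we also have $|\Theta_0|^2\le Crm_r$. Put
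$$\Theta(x)=\min\{1,(2|x|_\infty/r-1)_+\}\;\Theta_0(rx/|x|_\infty).$$
Each ring in $B_r$ uses each increment a bounded number of times, so $\sum_{B_r}\|\nabla\Theta\|^2_{L^\infty(Q_j)}\le Crm_r$.

Now take $t=t[Z_0e^{i\Theta},\nabla Z_0]$. By (13), its energy in the inner half of the square is at most $2\pi\kappa|d|\log r+C_K$, and it is zero if $d=0$. By (6), its energy in the outer half is at most $C(rm_r+d^2)\le Crm_r$. Finally, join the fluxes of $t$ to those of $s$ with a Lipschitz cutoff across the ring cells. In those cells both are close to $e^{i\theta_j}s_*$, so (6) bounds the cost by $Crm_r$ as well. This proves (14).

To produce a vortex, we impose a winding on a large square and use weights to keep the core away from its boundary. Let $t=t[Z_0,\nabla Z_0]$ have one vortex at the origin, so that $e(t_j)\le C/(1+|j|^2)$. For large $R$, put
$$\ell=\sqrt R,\qquad\varpi_j=(\log R)^{4(|j|_\infty-R+\ell)_+/\ell}.$$
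Minimize $\sum_{B_R}\varpi_je_j$ among configurations equal to $t$ outside $B_R$. The minimum is attained, by (6) and convexity in $p$. Comparison with $t$ bounds it by $C_0\log R$.

Some adjacent cells in $B_{R+1}$ must satisfy $\operatorname{Re}(c_j\bar c_{j'})\le0$. Otherwise the phase increments around every plaquette would sum to zero, and the winding on the outer ring would vanish. One of these two cells is not good. Its weight is then at most $C_0\log R/e_{\rm g}$, so its distance from the boundary is at least $\ell/2$. Move the origin to that cell and put $\rho=\lfloor R^{1/4}\rfloor$. On $B_\rho$ the weights vary by a factor $1+o(1)$, and $E(B_\rho)\le5C_0\log\rho$. For $r\le\rho$, the energy $E(B_r)$ is thus at most twice the bound (14).

Let $l_r=\sum_{n\le r}1/n$. Fix a large $A>5C_0$, and then a large $r_0$, both independent of $R$. Suppose that $E(B_r)>Al_r$ for some $r_0\le r<\rho$. If $(r+1)m_{r+1}\le A$, the next ring is good, and (14) gives
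$$E(B_{r+1})\le C\sqrt A\log(r+1)+C_A\le Al_r,$$
which is impossible. So $m_{r+1}>A/(r+1)$, and $E(B_{r+1})>Al_{r+1}$. Induction contradicts the bound on $E(B_\rho)$. Hence $E(B_r)\le Al_r$ for $r_0\le r\le\rho$.

Along a subsequence $R\to\infty$, every $s_j$ converges weakly in $Y$. The limit is a configuration with $E(B_r)=O(\log r)$. It still has adjacent cells with $\operatorname{Re}(c_j\bar c_{j'})\le0$, so its energy is not zero.

The limit is also a minimizer. The equation for $v(s)$ is linear apart from a compact term, so uniqueness makes $v(s)$ sequentially weakly continuous in $s$. By (5), the same is true of $e(s+\xi)-e(s)=\int_0^1e'(s+a\xi)\xi\,da$. Since the weight ratios tend to one, the minimality inequalities pass to the limit.

We must show that this minimizer consists of a single core of unit charge. First let $e_{j_0}\ge\varepsilon$, where $0<\varepsilon\le e_{\rm g}$, and center the squares at $j_0$. If $rm_r<\varepsilon/C$ with $C$ large enough, then the ring is good, $d=0$, and (14) gives $e_{j_0}<\varepsilon$. This cannot happen for any $r$, so summation gives
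$$E(B_r)\ge C^{-1}\varepsilon\log r .\tag{15}$$

Next, for any center $j_0$, let $F(\rho)$ be the energy in $|j-j_0|\le\rho$, and put $D(\rho)=F(2\rho)-F(\rho)$. We claim that if $D(\rho)\le K$ and $\rho$ is large, then there is an integer $d$ with
$$F(\rho)\le2\pi\kappa|d|\log\rho+C_K,\qquad D(\rho)\ge2\pi\kappa d^2\log2-o(1),\tag{16}$$
uniformly in $j_0$ as $\rho\to\infty$.

Take $j_0=0$ and fix a small $\beta>0$. By (15), $e_j\to0$ uniformly on $(1+\beta)\rho\le|j|\le(2-\beta)\rho$. This annulus is therefore good and has a winding number $d$. It contains a ring with $1.1\rho\le r\le1.3\rho$ and $rm_r\le CK$. Then (14) gives the first inequality.

For the second, let $\omega$ be smooth, equal to $1$ on $|x|\le1+2\beta$ and to $0$ on $|x|\ge2-2\beta$. Multiply the phase circulation around each plaquette by $\omega(x/\rho)$, evaluated at its center. The sum is $2\pi d$. Sum by parts, split each increment at the edge phase $\arg\zeta_j^X$, and regroup the halves by cells. By (10),
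$$2\pi d=\frac1\rho\sum_j\big(k_{j,1}\partial_2\omega-k_{j,2}\partial_1\omega\big)(j/\rho)+O\Big(\rho^{-2}\sum_j\sqrt{e_j}\Big),$$
where the sums run over the annulus. The error is $O(\sqrt K/\rho)$. Cauchy–Schwarz and (11) give $\kappa(2\pi d)^2\le D(\rho)\int|\nabla\omega|^2+o(1)$. As $\beta\to0$, the integral can be made to approach the capacity $2\pi/\log2$. This proves (16).

Suppose that $e_{j_0}\ge\varepsilon$. Then (15) excludes $d=0$ in (16) for large $\rho$. So $D(\rho)\ge2\pi\kappa\log2-o(1)$ whether or not (16) applies with $K=2\pi\kappa\log 2$. Summing over dyadic scales gives, uniformly over such centers,
$$F(\rho)\ge(2\pi\kappa-o(1))\log\rho.\tag{17}$$

For the matching upper bound, fix the center and put $F_n=F(2^n)/(2\pi\kappa\log2)$. We know that $\Lambda=\limsup F_n/n$ is finite. Suppose that $\Lambda>1$, and choose $b$ with $\max(1,\Lambda/2)<b<\Lambda$. Let $n$ be large and $F_n>bn$. Either $F_{n+1}-F_n>2b$, or (16) applies. In the latter case its first inequality forces $|d|\ge\max(2,b-o(1))$, and its second gives $F_{n+1}-F_n\ge2b-o(1)$. So $F_n>bn$ persists for all larger $n$, and $\Lambda\ge2b>\Lambda$, a contradiction. Hence $F(\rho)=(2\pi\kappa+o(1))\log\rho$.

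It follows that $e_j\to0$ at infinity. Otherwise we could apply (17) to two disjoint discs of radius $|j|/3$, one about the core and one about a distant cell $j$. This would put the energy $(4\pi\kappa-o(1))\log|j|$ in a disc of radius $2|j|$.

The minimizer is therefore bounded and has a winding number $d$ at infinity. Along a sequence of dyadic scales we have $D\le2\pi\kappa\log2+o(1)$, so (15) and (16) give $|d|=1$. Complex conjugation makes $d=1$.

About a distant cell $j$, all rings with $r\le|j|/4$ are good and have zero winding. Then (14) gives $E(B_{r-1})\le(1-\frac1{Cr})E(B_r)$. Iterating, we find $e_j\le C|j|^{-1/C}\log|j|$. Together with (6), (10), the Lipschitz continuity of $v(s)$ and elliptic regularity, this proves (iii).

It remains to recover the envelope equation. Constants are again independent of $\delta$. Let $f_0$ be the form of $H-\lambda$ on $Q$, and let $p_D=\partial_n\psi_D$. Put
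$$q^0(s)=\max_{c(v)=c}\{2\operatorname{Re}\langle p,v\rangle-f_0(v)\}=\max_{c(w)=0}\{2\operatorname{Re}\langle p-cp_D,w\rangle-f_0(w)\}.$$
This form is comparable to $\|p-cp_D\|^2$, and the first maximizer is $v^0=c\psi_D+O(\sqrt{q^0})$. The difference $\mathcal R=f_0-f$ has derivative $O(\delta\|v\|_{H^1}+\|v\|_{H^1}^3)$. Write $\Gamma=\delta\|s\|+\|s\|^3$. By (2),
$$e(s)+\mathcal U(c_*)=q^0(s)+\mathcal R(v^0)+O(\Gamma^2)=q^0(s)+\mathcal R(c\psi_D)+O\big(\Gamma\sqrt{q^0}+\Gamma^2\big).$$
Now let $s=\eta S$ and $c=\eta\Phi$, with $\|s\|\le C\delta^{1/4}$, and put $M=q^0(S)+\delta(1+|\Phi|^4)$. Then $\Gamma^2\le C\eta^2\sqrt\delta\,M$, and so
$$\eta^{-2}e(s)=\text{const}+q^0(S)+\tfrac\delta2(1-|\Phi|^2)^2+O(\delta^{1/4}M).\tag{18}$$

For the vortex, $p_j-c_jp_D=\partial_nw_j$. By (1), its norm is at most $C(\|w_j\|_{H^1}+\delta n_j+n_j^3)$. Thus (8) gives $\sum_j\chi_jM_j\le C$.

The construction of $y_a$, $\tau_a$, $\zeta^X$ and $t[Z,\Xi]$ applies unchanged to $(\psi_D,f_0)$ in place of $(u_*,L_-)$. We call the resulting stiffness $\alpha$, and apply these objects to the scaled data $S_j$. The matching conditions in (10) hold, and $|\zeta_j^X-\Phi_j|\le C\sqrt{q^0(S_j)}$. Hence $\Phi_\delta$ has locally bounded $L^4$ norm and locally bounded discrete Dirichlet energy.

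By (iii), the convolution of $\Phi_\delta$ with a fixed mollifier winds once at infinity, so it has a zero. We translate the lattice to put this zero in the central cell. The discrete Rellich theorem gives a subsequence with $\Phi_\delta\to\Phi$ in $L^4_{\rm loc}$ and $\Phi\in H^1_{\rm loc}$. The mollification of $\Phi$ vanishes at the origin. Summation by parts shows that the step functions $\delta^{-1/2}(\zeta^{\rm r}-\zeta^{\rm l},\zeta^{\rm t}-\zeta^{\rm b})$ converge weakly to $\nabla\Phi$.

Given $\Psi\in C_c^\infty(\mathbb R^2)$, let $Z(x)=\Psi(\sqrt\delta x)$ and $T=t[Z,\nabla Z]$. The maximizer for the data $(x_ap_D+\tau_a,0)$ is $y_a$. Hence (12) gives
$$\begin{aligned}q^0(S_j+T_j)-q^0(S_j)={}&\alpha|\nabla Z(j)|^2+2\alpha\operatorname{Re}\big[(\zeta^{\rm r}_j-\zeta^{\rm l}_j)\partial_1\bar Z(j)+(\zeta^{\rm t}_j-\zeta^{\rm b}_j)\partial_2\bar Z(j)\big]\\&+O\big(\delta^{3/2}+\delta\sqrt{q^0(S_j)}\big).\end{aligned}$$
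Only $O(1/\delta)$ cells contribute, so the errors sum to $O(\sqrt\delta)$. We compare $s$ with $s+\eta T$, use (18), and pass to the limit. It follows that $\Phi$ minimizes
$$\int\alpha|\nabla\Phi|^2+\tfrac12(1-|\Phi|^2)^2$$
under all compactly supported changes. By the theorems of Shafrir, Sandier and Mironescu [13–15], every nonconstant minimizer of this functional in the plane is the radial vortex of degree $\pm1$, up to translation and phase. A constant minimizer has modulus one, which our centering excludes. This proves (iv).

In summary, the ground-state picture proposed in [1] becomes exact when the higher bands are eliminated through the fluxes between cells. It yields a dark vortex of the full self-focusing equation whenever $G>0$, and this vortex is linearly stable whenever $G>W$. The stability proved here is linear. We have not addressed nonlinear stability or the necessity of $G>W$. We have not computed $\delta_0$, so we make no claim about the particular parameters simulated in [1].

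---

[1] A. Ferrando, M.-Á. García-March and M. Zacarés, arXiv:0808.0998.

[2] A. A. Sukhorukov and Yu. S. Kivshar, arXiv:nlin/0108006.

[3] T. Dohnal and H. Uecker, arXiv:1409.4199.

[4] T. Dohnal, D. Pelinovsky and G. Schneider, J. Nonlinear Sci. **19**, 95 (2009); T. Dohnal and H. Uecker, Physica D **238**, 860 (2009); see also T. Dohnal and D. Pelinovsky, arXiv:1110.3780.

[5] P. J. Torres and V. V. Konotop, Commun. Math. Phys. **282**, 1 (2008).

[6] J. J. Bramburger, arXiv:1603.02717 and arXiv:1805.12515.

[7] E. A. Ostrovskaya and Yu. S. Kivshar, arXiv:cond-mat/0404714.

[8] L. Zeng and J. Zeng, arXiv:1909.09781.

[9] J. Cuevas, G. James, P. G. Kevrekidis and K. J. H. Law, arXiv:0803.3379.

[10] H. Amann, Math. Z. **169**, 127 (1979).

[11] P.-A. Raviart and J.-M. Thomas, Math. Comp. **31**, 391 (1977).

[12] F. Bethuel, H. Brezis and F. Hélein, *Ginzburg–Landau Vortices* (Birkhäuser, 1994).

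[13] I. Shafrir, C. R. Acad. Sci. Paris Sér. I **318**, 327 (1994).

[14] E. Sandier, Proc. Roy. Soc. Edinburgh A **128**, 349 (1998).

[15] P. Mironescu, C. R. Acad. Sci. Paris Sér. I **323**, 593 (1996).
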